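\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\mA}{\mathbb{A}}\newcommand{\mC}{\mathbb{C}}\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}\newcommand{\mQ}{\mathbb{Q}}\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mS}{\mathbb{S}}\newcommand{\mT}{\mathbb{T}}\newcommand{\mO}{\mathbb{O}}
\newcommand{\ep}{\epsilon}\newcommand{\de}{\delta}\newcommand{\la}{\lambda}
\newcommand{\lSi}{\overline{\Sigma}}\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\var}{var}

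\title{On Murphy's law in the enumeration of singular plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the numbers of plane curves of large degree with several singular points of prescribed types. For nodes these numbers are the same in characteristic zero and in every characteristic $p\ge5$. We prove that this fails for exponentially large primes once cusps or triple points are added. The number of curves with $n$ nodes and $n$ cusps, counted with multiplicities, is smaller than the complex one for every prime $5\le p\le\exp(cn^{1/8})$. Every surface that does not lift to characteristic zero causes such a drop, for suitable numbers of nodes and cusps.

Over $\mC$ we prove that the numbers for analytic types jump along arbitrary subvarieties of the moduli defined over $\overline\mQ$, and that every projective surface appears in a codimension one collision of nodes and cusps.
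\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
\subsection{The setup and the problem}
Let $k$ be an algebraically closed field of characteristic different from $2,3$. Fix a collection of singularity types $\mS=(\mS_1,\dots,\mS_r)$ and a degree $d\gg0$. The curves with these singularities form an irreducible stratum $\Sigma_\mS\subset|\cO_{\mP^2}(d)|$. Denote by $N_d(\mS;k)$ the number of such curves in a generic linear system of complementary dimension. Here the singular points are labelled and the solutions are counted with multiplicities, cf.\ \S\ref{SecNumbers}. Over $\mC$ this is $\deg\lSi_\mS$ times the number of labellings.

Kerner \cite{Ker06,Ker10} computed these degrees for one singular point and for several series with two points. In \cite[\S1.2]{Ker10} he points out that neither a general formula nor an effective universal method is known. Enumeration for higher singularities and enumeration in positive characteristic are the subjects of the fourth and the fifth problems in Kleiman's list \cite{Kl}.

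The case of nodes suggests what a solution might look like. One would integrate over a smooth proper space that is built from the discrete data of $\mS$ and is defined over $\mZ$, apart from a few small primes. Iterated blow-ups and Hilbert schemes of points are such spaces. Alternatively, one would run a recursion over the collisions of singular points, and these would again be equisingular strata.

We show that the strata of curves with nodes and cusps have no resolutions of this kind. We also show that their collisions are not described by topological types.

\subsection{The known results}
\begin{itemize}
\item For nodes there is the recursion of Caporaso and Harris \cite{CH}. There is also G\"ottsche's formula, proved by Tzeng \cite{Tz}, and the expression through Hilbert schemes of Kool, Shende and Thomas \cite{KST}. Christ, He and Tyomkin \cite{CHT} proved that Severi varieties have their classical properties in every characteristic. It follows that $N_d(\de A_1;k)$ does not depend on $k$ (Proposition \ref{PropNodes}).
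\item For other types there are explicit answers in low codimension \cite{KP,Kaz,BM} and for the series of \cite{Ker06,Ker10}.
\item Li and Tzeng \cite{LT} and Rennemo \cite{Re} proved that over $\mC$ the numbers are given by universal polynomials, for any topological or analytic types. Their proofs do not give the coefficients.
\item Enumerative numbers are known to change in very small characteristic, cf.\ the conics of \cite{Vai}. Adjacency of singularities is known to depend on moduli \cite{Ph}.
\item Our starting point is the theorem of Vakil \cite{Va}, which builds on \cite{Mn} and \cite{Wa}. It says that families of plane curves with nodes and cusps can be arbitrarily singular and need not lift to characteristic zero. This concerns degrees that are \emph{small} with respect to the singularities. For $d\gg0$ the strata are smooth and irreducible, and all their members lift.
\end{itemize}

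\subsection{Our results}
We prove that the pathologies of small degree change the enumerative numbers in all large degrees.

\begin{Theorem}\label{ThmPrimes}
There is an absolute constant $C_0$ with the following property. Let $k$ have characteristic $p$, and let $\mS$ be a collection of cusps and ordinary multiple points. Suppose that one of the following holds:
\begin{enumerate}
\item $p\ge5$, and $\mS$ contains at least $C_0(\log p)^8$ nodes and at least $C_0(\log p)^8$ cusps;
\item $p\ge11$, and $\mS$ contains at least $C_0(\log p)^2$ nodes and at least $C_0(\log p)^2$ triple points.
\end{enumerate}
Then $N_d(\mS;k)<N_d(\mS;\mC)$ for all $d\gg0$.
\end{Theorem}

So for $n$ nodes and $n$ triple points the number drops at \emph{every} prime from $11$ to $\exp(c\sqrt n)$. The solutions are counted with multiplicities, so inseparability does not explain this. For cusps the cause is the following.

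\begin{Theorem}\label{ThmSurfaces}
Let $S$ be a smooth connected projective surface over $k$, of characteristic $p\ge5$, which does not lift to characteristic zero. Let $L$ be a sufficiently high power of an ample line bundle. Suppose that the branch curve of a generic projection $S\to\mP^2$ given by $L$ has $\de$ nodes and $\kappa$ cusps. Then for all $\de'\ge\de$, $\kappa'\ge\kappa$ and $d\gg0$
\[
N_d(\de'A_1,\kappa'A_2;k)<N_d(\de'A_1,\kappa'A_2;\mC).
\]
\end{Theorem}

\begin{Corollary}\label{CorReduction}
Let $\mS,k,d$ be as in either theorem, and let $R$ be a discrete valuation ring finite over the Witt ring $W(k)$. There is no smooth proper $R$-scheme with geometrically connected fibres and with a morphism to $|\cO_{\mP^2_R}(d)|$, whose generic fibre has image $\lSi_\mS$.
\end{Corollary}

In other words, any ``space of complete cuspidal curves'' has bad reduction at all these primes. This applies in particular to the projective bundles that resolve the strata in \cite{Ker10}.

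The next theorem gives jumps already over $\mC$. Let $X_9(\la)$ be the ordinary quadruple point whose tangents have cross-ratio $\la$. Let $\Lambda\subset\mA^1_{\mZ[1/6]}$ be the open set where $\la\ne0,1$ and $j(\la)\ne0,1728$. Over $\Lambda(\mC)$ the topological type, the Tjurina number and the symmetries of $X_9(\la)$ are constant. Given a collection $\mO$ of ordinary multiple points and a scheme point $\xi=(\la_1,\dots,\la_m)\in\Lambda^m$, put
\[
N_d(\xi)=N_d\big(X_9(\la_1),\dots,X_9(\la_m),\mO;\ \overline{k(\xi)}\big).
\]

\begin{Theorem}\label{ThmModuli}
For every point $\zeta\in\Lambda^m$ there is a collection $\mO$ with the following property. For $d\gg0$ one has $N_d(\zeta)<N_d(\xi)$ for every point $\xi\ne\zeta$ whose closure contains $\zeta$.
\end{Theorem}

For example, let $V\subset\Lambda^m_\mC$ be an irreducible subvariety defined over $\overline\mQ$. For a suitable $\mO$, the number at a very general point of $V$ is smaller than at a very general point of any bigger irreducible subvariety. For $m=1$ this says that every algebraic $\la\in\Lambda(\mC)$ is a jumping value of some universal polynomial of \cite{LT,Re}.

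Finally we return to complex nodes and cusps.

\begin{Theorem}\label{ThmCollisions}
Let $S$ be any smooth connected complex projective surface, and let $L,\de,\kappa$ be defined as in Theorem \ref{ThmSurfaces}. Let $e$ be the degree of the branch curve. Let $\cM$ be an irreducible component, through this curve, of the family of curves of degree $e$ with $\de$ nodes and $\kappa$ cusps.

For $d\gg0$ the closure $\lSi_{\de A_1,\kappa A_2}\subset|\cO_{\mP^2}(d)|$ contains an irreducible divisor whose generic member has an ordinary $e$-fold point. The tangent directions at this point form a generic line section of a generic member of $\cM$. They do not form a generic $e$-tuple.
\end{Theorem}

The proofs rest on one construction. A curve of degree $e$ is shrunk to an $e$-fold point of a curve of degree $d$. This is always a degeneration in codimension one, however superabundant the small curve is. If the small curve is essentially determined by its asymptotic directions, then the resulting divisor is not contracted in $|\cO_{\mP^2}(d)|$. If in addition the small curve does not lift, then this divisor is a whole component of the special fibre. It carries away a part of the degree.

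These results are obstructions. We do not compute the numbers, and we do not claim that the complex numbers have no formula of any kind. The exponents in Theorem \ref{ThmPrimes} are not optimized. The case of cusps without nodes is not covered.

\subsection{Contents of the paper}
In \S\ref{SecBackground} we define the numbers and collect the needed facts on line arrangements and branch curves. The shrinking construction and the criterion for a drop are in \S\ref{SecMethod}. In \S\ref{SecExamples} the criterion is applied, and the theorems are proved. The Appendix constructs a non-liftable surface whose degree is polynomial in $\log p$.

\section{Some relevant notions and auxiliary results}\label{SecBackground}
\subsection{Notations}
The base ring $R$ is either $k$ or a complete discrete valuation ring with residue field $k$ and fraction field $K$. In the second case a \emph{finite extension} of $R$ means a discrete valuation ring finite over $R$. Let $P_d$ be the affine space of polynomials of degree $\le d$ in $x=(x_1,x_2)$. The homogeneous parts of $f$ are denoted by $f_j$.

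\subsubsection{Types}
We use the following conditions on the $m$-jet of $f$ at the origin.
\begin{itemize}
\item Ordinary $m$-fold point, $m\ge2$: $f_0=\dots=f_{m-1}=0$, and the discriminant of $f_m$ is invertible. For $m=2,3$ these are $A_1,D_4$.
\item Cusp $A_2$, with $m=3$: $f_0=f_1=0$, the discriminant of $f_2$ vanishes, and the resultant of $f_2,f_3$ is invertible.
\item $X_9(\la)$ for $\la\in\Lambda(R)$, with $m=4$: an ordinary quadruple point with $j(f_4)=j(\la)$.
\end{itemize}
Each condition defines a locally closed subscheme of the space of jets. It is smooth over $R$ and has geometrically irreducible fibres. For $X_9(\la)$ this holds because $j$ is \'etale on $\Lambda$, and the quartics with distinct roots and given $j$ form one $GL_2$-orbit. The conditions are invariant under changes of coordinates and multiplication by units.

\subsubsection{The numbers}\label{SecNumbers}
Consider the incidence scheme
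\[
I_d(\mS)=\{(f,z_1,\dots,z_r)\in P_d\times(\mA^2)^r:\ z_i\ne z_j,\ f\text{ has type }\mS_i\text{ at }z_i\}.
\]
Let $d>\sum(m_i+1)$. Then the $m_i$-jets at the points $z_i$, together with the $1$-jet at any further point, can be prescribed independently. So $I_d(\mS)$ is smooth over $R$ with geometrically irreducible fibres. Denote their dimension by $n+1$. The generic $f$ in a fibre has no other singular points in $\mA^2$.

Let $\cI\subset\mP(P_d)\times(\mP^2)^r$ be the closure of the projectivization of $I_d(\mS)$. Let $\cS\subset\mP(P_d)=|\cO_{\mP^2}(d)|$ be its image, and let $F$ be the hyperplane class of $\mP(P_d)$. For $R=k$ we have $\cS=\lSi_\mS$, and we define
\[
N_d(\mS;k)=\int_\cI F^n.
\]
This number does not change when $k$ is extended.

\begin{Lemma}\label{LemConservation}
Let $R$ be a discrete valuation ring. If the special fibre $\cS_k$ is reducible, then $N_d(\mS;k)<N_d(\mS;\overline K)$.
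\end{Lemma}
\begin{proof}
The scheme $\cI$ is flat and projective over $R$, so $N_d(\mS;\overline K)=\int_{\cI_k}F^n$. Every component of $\cI_k$ contributes a non-negative number. The contribution is positive if the image of the component has dimension $n$. The component coming from $I_d(\mS)_k$ contributes $N_d(\mS;k)$. As $\cS_k$ is reducible of pure dimension $n$, some other component has an $n$-dimensional image.
\end{proof}

\subsection{Line arrangements}
A \emph{lifting} of an arrangement in $\mP^2_k$ is a system of lines in $\mP^2_R$ reducing to the given ones. We require that lines with a common point over $k$ have a common $R$-point.

\begin{Lemma}\label{LemArrangement}
Let $g$ be the equation of $e$ pairwise non-parallel lines in $\mA^2_k$. Let $z$ be the list of all their intersection points, and suppose $(g,z)\in I_e(\mS)(k)$. Then the nearby points of $I_e(\mS)(k)$ are arrangements with the same incidences. Any $R$-point of $I_e(\mS)$ through $(g,z)$ gives a lifting of the arrangement over a finite extension.
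\end{Lemma}
\begin{proof}
In both cases we get a reduced curve of degree $e$ whose $\de$-invariant is at least $\binom e2$. Such a curve is a union of lines. They specialize to the given lines, and each marked point lies on as many of them as before.
\end{proof}

\subsubsection{Encoding equations}
The following is a form of von Staudt's construction, which underlies \cite{Mn}. Let $T\subset k$ be a finite set containing $0,1$. The arrangement $\cA(T)$ consists of the line at infinity $\ell^\infty$ and of the lines
\[
\ell^1_t:x_1=t,\qquad \ell^2_t:x_2=t,\qquad \ell^+_t:x_1+x_2=t,\qquad \ell^\times_t:x_2=tx_1\qquad(t\in T).
\]
Repeated lines are taken once.

\begin{Lemma}\label{LemStaudt}
Take a lifting of $\cA(T)$. After a change of coordinates it has $\ell^\infty$ at infinity, $\ell^2_0=\{x_2=0\}$ and $\ell^1_t=\{x_1=\tilde t\}$, where $\tilde t\in R$ reduces to $t$. The map $t\mapsto\tilde t$ preserves $0$, $1$ and all the relations $t+t'=t''$ and $tt'=t''$ within $T$.
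\end{Lemma}
\begin{proof}
Bring the four lines $\ell^\infty,\ell^1_0,\ell^2_0,\ell^+_1$ to their standard equations. The incidences on $\ell^\infty$ show that $\ell^1_t,\ell^2_t,\ell^+_t$ are level sets of $x_1$, $x_2$, $x_1+x_2$. The triples $\ell^1_t,\ell^2_0,\ell^+_t$ and $\ell^1_0,\ell^2_t,\ell^+_t$ are concurrent, so the three levels are the same element $\tilde t$. The line $\ell^\times_t$ passes through $(0,0)$ and $(1,\tilde t)$. Now use the concurrent triples $\ell^1_t,\ell^2_{t'},\ell^+_{t+t'}$ and $\ell^1_{t'},\ell^2_{tt'},\ell^\times_t$.
\end{proof}

The integer $p$ is reached from $1$ by at most $2\log_2p$ steps $t\mapsto2t$ or $t\mapsto t+1$. Let $T_p\subset\mF_p$ be the set of residues of the terms of this chain. A lifting of $\cA(T_p)$ forces $p=0$ in $R$. Thus $\cA(T_p)$ has $O(\log p)$ lines and does not lift to characteristic zero.

\subsubsection{Double and triple points only}\label{SecCubic}
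Let $p\ge11$. Identify $t\in k$ with the point $(t,t^3)$ of the cuspidal cubic $\Gamma$. Three distinct points are collinear iff their sum is zero, and $\Pic^0\Gamma=k$.

Choose $u_0,u_1,u_2,u_3,\alpha,\beta\in k$ linearly independent over $\mF_p$. Put $X=T_pu_1\cup T_pu_2\cup T_pu_3$. For each $x\in X$ take three \emph{clusters} of ten points, with $0\le i\le9$ and $1\le l\le10$:
\[
a_i(x)=\alpha+x+iu_0,\qquad b_i(x)=\beta+x+iu_0,\qquad c_l(x)=-\alpha-\beta-x-lu_0 .
\]
These $30|X|=O(\log p)$ points are distinct, and no four of them are collinear. So the dual arrangement $\cB_p$ has only double and triple points. The next argument is the triangular grid argument of Green and Tao \cite[\S4]{GT}.

\begin{Lemma}\label{LemGrid}
Consider a configuration of distinct points over a field, with the same labels and the same collinear triples. Suppose that no cluster lies on a geometrically reducible cubic. Then all the points lie on one cubic.
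\end{Lemma}
\begin{proof}
Fix $x,y\in X$ with $x+y\in X$. Write $a_i,b_j,c_l$ for $a_i(x),b_j(y),c_l(x+y)$, so that $a_i,b_j,c_{i+j}$ are collinear. The nine points
\[
G(i,j)=\{a_i,a_{i+1},a_{i+2},\ b_j,b_{j+1},b_{j+2},\ c_{i+j+1},c_{i+j+2},c_{i+j+3}\}
\]
are the intersection of two triples of lines. These are $a_ib_{j+1}$, $a_{i+1}b_{j+2}$, $a_{i+2}b_j$ and $a_{i+1}b_j$, $a_{i+2}b_{j+1}$, $a_ib_{j+2}$. By Chasles' theorem a cubic through eight of the nine points contains the last one.

Take a cubic through $G(0,0)$ and $a_3$. By $G(1,0)$ and $G(0,1)$ it contains $c_4$ and $b_3$. Suppose it contains $a_i,b_i,c_{i+1}$ for all $i\le q$, where $3\le q\le8$. Then $G(q-2,1)$, $G(q-1,0)$, $G(0,q-1)$ give $c_{q+2}$, $a_{q+1}$, $b_{q+1}$. So the three clusters lie on a cubic $\Gamma_{x,y}$, which is irreducible by assumption.

Irreducible cubics with ten common points coincide. Hence $\Gamma_{x,y}=\Gamma_{x,0}=\Gamma_{0,0}$. Every cluster occurs for a pair $(x,0)$ or $(0,x)$.
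\end{proof}

\begin{Lemma}\label{LemCubicLift}
The arrangement $\cB_p$ does not lift to characteristic zero.
\end{Lemma}
\begin{proof}
Suppose it does. A cubic through a lifted cluster reduces to a cubic through ten points of $\Gamma$, hence to $\Gamma$. So it is geometrically irreducible. By Lemma \ref{LemGrid} the lifted points are sections of the smooth locus of one cubic $\Gamma_R$.

Put $\psi(x)=[a_0(x)-a_0(0)]\in\Pic^0\Gamma_K$. The collinear triples $a_0(x),b_1(y),c_1(x+y)$ with $x=0$ or $y=0$ give
\[
\psi(x)=[c_1(0)-c_1(x)]=[b_1(x)-b_1(0)].
\]
The other such triples give $\psi(x+y)=\psi(x)+\psi(y)$ whenever $x,y,x+y\in X$. Hence $p\psi(u_i)=0$ for $i=1,2,3$.

The $p$-torsion of $\Pic^0\Gamma_K$ has at most $p^2$ elements. So $\sum n_i\psi(u_i)=0$ for some integers $n_i$, not all divisible by $p$. By semicontinuity the corresponding line bundle of degree zero has a section on $\Gamma$, and so is trivial there. This means $\sum n_iu_i=0$, a contradiction.
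\end{proof}

\subsection{Branch curves}\label{SecBranch}
The facts below are classical over $\mC$, and Lemma \ref{LemWahl} goes back to Wahl \cite{Wa}, cf.\ also \cite{Va}. We give proofs that work in mixed characteristic.

Let $S$ be a smooth connected projective surface over $k$. Let $L=bA$, with $A$ very ample and $b\ge5$. Let $\pi:S\to\mP^2$ be given by three generic sections of $L$.

\begin{Lemma}\label{LemGeneric}
The morphism $\pi$ is finite. Over the completed local ring $\cO$ of a point of $\mP^2$, the algebra $\pi_*\cO_S$ is a product of copies of $\cO$ and of at most one of the algebras
\begin{equation}\label{EqModels}
\cO[y]/(y^2-u),\qquad \cO[y]/(y^2-u)\times\cO[y]/(y^2-v),\qquad \cO[y]/(y^3+uy+v).
\end{equation}
Here $u,v$ are formal coordinates. So the discriminant curve $B$ has local equations $u$, $uv$, $4u^3+27v^2$.
\end{Lemma}
\begin{proof}
The sections of $L$ surject onto $\bigoplus L/\fm_{s_i}^{k_i}L$ for distinct points $s_i$, whenever $\sum k_i\le6$. So each of the following conditions on the three sections has the indicated codimension.
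\begin{itemize}
\item At one point: a common zero (3); $d\pi=0$ (4); $\pi=(x,\varphi(x,y))$ in local coordinates, with $\varphi_y=\varphi_{yy}=\varphi_{xy}\varphi_{yyy}=0$ (3).
\item At two points: both are critical with the same image, and either $\varphi_{yy}=0$ at one of them or the images of $d\pi$ coincide (5).
\item At three points: all are critical with the same image (7).
\end{itemize}
A generic triple avoids all these conditions. The morphism is finite because $L$ is ample.

At a critical point the Weierstrass theorem and a shift of $y$ give an equation $y^2=u$ or $y^3+uy+v=0$. In the first case $du\ne0$, as $S$ is smooth. In the second case the ramification curve $3y^2+u=0$ is smooth, as $\varphi_{xy}\ne0$. So $du,dv$ are independent.
\end{proof}

Choose a generic line at infinity. Let $g$ be the equation of $B$, of degree $e$. Let $z$ be the list of its singular points, and let $\mS=(\de A_1,\kappa A_2)$ be their types. Put $N_\pi=\pi^*T_{\mP^2}/T_S$.

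Locally on $\mP^2$, the liftings of the flat algebra $\pi_*\cO_S$ along a small extension of Artin rings form a torsor under $\pi_*N_\pi$. They have no automorphisms, since $\pi$ is generically \'etale. Changing a lifting by $\nu$ changes its discriminant by $\var(\nu)$, where
\[
\var:\pi_*N_\pi\to\cO_B(B)
\]
is the first variation of the discriminant.

The map $\var$ is injective, and it is bijective at the smooth points of $B$. Indeed, for the first algebra in \eqref{EqModels} it is the identity of $\cO/(u)$. For the second it is the map $\cO/(u)\oplus\cO/(v)\to\cO/(uv)$ given by $(\alpha,\beta)\mapsto v\alpha+u\beta$. For the third, $\pi_*N_\pi=k[[y]]$ with $u=-3y^2$ and $v=2y^3$, and $\var$ is multiplication by $108y^3$.

\begin{Lemma}\label{LemWahl}
Let $Q$ be an Artin local ring with residue field $k$. Take a $Q$-point of $I_e(\mS)$ through $(g,z)$, and let $B_Q\subset\mP^2_Q$ be the corresponding curve. There is a unique deformation $S_Q\to\mP^2_Q$ of $\pi$ with discriminant $B_Q$.
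\end{Lemma}
\begin{proof}
Uniqueness follows from the injectivity of $\var$, by induction on the length of $Q$. It holds also over open sets and over completed local rings.

Next we prove existence over a completed local ring. At a cusp, lift $u,v$ to coordinates vanishing along the marked section. By the Weierstrass theorem and a shift of $v$, the equation becomes $27v^2+q(u)$, where $q$ reduces to $4u^3$. The conditions of type $A_2$ say that the section is still $u=v=0$ and that $u^3$ divides $q$. Extracting a cube root we get $q=4u^3$. In the same way we get $uv$ at a node, and $u$ at a smooth point. Now \eqref{EqModels} defines the local deformation.

For global existence, suppose the deformation is constructed over $Q/J$, where $J\cong k$. Over an affine open set of $\mP^2$ choose any lifting to $Q$. It exists because $S$ and $\mP^2$ are smooth. Its discriminant differs from $B_Q$ by a section $\eta$ of $\cO_B(B)$. By the formal existence and uniqueness, $\eta$ lies in the image of $\var$ after completion at every point. So it lies in the image of $\var$, and the lifting can be corrected. The corrected liftings glue by uniqueness.
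\end{proof}

\section{The method}\label{SecMethod}
\subsection{Rigid models}
\begin{Definition}
A \emph{model} of $\mS=(\mS_1,\dots,\mS_r)$, $r\ge2$, is a point $(g,z)\in I_e(\mS)(k)$ such that the leading form $g_e$ has $e$ distinct roots. The model is \emph{rigid} if the set
\[
\{(g',z')\in I_e(\mS)(k):\ g'_e=g_e\}
\]
has dimension at most $3$ at $(g,z)$. For a discrete valuation ring $R$, the model \emph{lifts} if it is the reduction of a point of $I_e(\mS)$ over a finite extension of $R$.
\end{Definition}

The degree $e$ is not assumed to be large. A model lifts iff it lies in the closure of the generic fibre of $I_e(\mS)$. All the multiplicities of a model are smaller than $e$, since a reduced cone has only one singular point.

The three dimensions come from translations and homotheties, $g\mapsto t^{-e}g(tx+a)$. We remove them by passing to the slice $I'_e\subset I_e(\mS)$, where $z_1=0$ and the first coordinate of $z_2$ is $1$. Any model lies in $I'_e$ after an affine change of coordinates. A rigid model is then isolated among the points of $I'_e(k)$ with the same leading form.

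\subsection{Shrinking a model to a point}
The substitution below is the usual passage from a curve to a deformation of its asymptotic cone, cf.\ \cite{Pi}. Let $\mT=(\mT_1,\dots,\mT_{r'})$ be a second collection, possibly empty. Its points will stay away from the collision. Assume $d>e+\sum(m_i+1)$, the sum being over both collections. From now on $n$ and $\cS$ refer to the joint collection $(\mS,\mT)$.

For $\ep\in\mA^1$, $a\in\mA^2$ and $h\in P_d$ define two polynomials $G$ and $f$ by
\begin{equation}\label{EqRescale}
G(x)=\sum_{j\le e}h_j(x)+\sum_{j>e}\ep^{j-e}h_j(x),\qquad
f(a+x)=\sum_{j\le e}\ep^{e-j}h_j(x)+\sum_{j>e}h_j(x).
\end{equation}
Then $f(a+\ep x)=\ep^eG(x)$. Consider the $R$-scheme of tuples $(\ep,a,h,z,w)$ such that:
\begin{itemize}
\item the points $z_i$ are distinct, $z_1=0$, the first coordinate of $z_2$ is $1$, and $G$ has type $\mS_i$ at $z_i$;
\item the points $w_j$ are distinct and differ from all the $a+\ep z_i$, and $f$ has type $\mT_j$ at $w_j$.
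\end{itemize}
The map $(\ep,a,h,z,w)\mapsto(f,a+\ep z,w)$ identifies the part $\ep\ne0$ with an open subset of $I_d(\mS,\mT)$. Let $W$ be the closure of this part. It is an integral scheme, flat over $R$, of relative dimension $n+1$. The morphism $f:W\to P_d$ has its image in the cone over $\cS$.

Put $\partial W=W\cap\{\ep=0\}$. On $\partial W$ the polynomial $G$ has degree at most $e$. So we get a morphism
\[
\mu=(G,z):\partial W\to I'_e.
\]
On $\partial W$ we also have $f(a+x)=h_e+h_{e+1}+\cdots$, so $f$ has multiplicity at least $e$ at $a$.

\begin{Lemma}\label{LemShrink}
Let $(g,z)\in I'_e(k)$ be a model.
\begin{enumerate}
\item There is a point $o\in\partial W(k)$ with $\mu(o)=(g,z)$. If $\mT$ is empty, one can take $\ep=0$, $a=0$, $h=g$.
\item If the model is rigid, then $f:\partial W_k\to P_d$ is quasi-finite at $o$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Choose distinct points $w_j$ with $g_e(w_j)\ne0$. Choose $U\in P_{d-e}(k)$ with $U(0)=1$ and with type $\mT_j$ at $w_j$. If $\mT$ is empty, take $U=1$. Put
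\[
a=0,\qquad G(x)=g(x)U(\ep x),\qquad f(x)=\ep^eg(x/\ep)U(x).
\]
For $j>e$ the part $G_j$ is divisible by $\ep^{j-e}$. So these polynomials are of the form \eqref{EqRescale}, with $h$ polynomial in $\ep$. For $\ep$ near $0$ the factors $U(\ep z_i)$ and $\ep^eg(w_j/\ep)$ do not vanish, so all the conditions hold. We get a curve whose points with $\ep\ne0$ lie in $W$. Let $o$ be its point with $\ep=0$.

(2) Consider the fibre of $f$ through $o$. At $o$ the points $a$ and $w_j$ are isolated singular points of the curve $f=0$, because $g_e$ has distinct roots. So $a$ and $w$ are constant on the fibre near $o$. Then $f$ determines $h_j$ for $j\ge e$, and in particular $h_e=g_e$. The remaining coordinates are those of $\mu$. By rigidity they are constant near $o$ as well.
\end{proof}

\subsection{The criterion for a drop}
\begin{Theorem}\label{ThmDrop}
Let $R$ be a discrete valuation ring. Suppose that $\mS$ has a rigid model which does not lift. Then for every $\mT$ and every $d>e+\sum(m_i+1)$ the fibre $\cS_k$ is reducible, and
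\[
N_d(\mS,\mT;k)<N_d(\mS,\mT;\overline K).
\]
\end{Theorem}
\begin{proof}
Let $o$ be the point of Lemma \ref{LemShrink}. The local ring of $W$ at $o$ is a catenary domain of dimension $n+2$, and $\ep$ is a non-zero element of its maximal ideal. Let $D$ be an irreducible component of $\partial W$ through $o$. By Krull's theorem $D$ has dimension $n+1$ at $o$.

If $D$ dominated $\Spec R$, then $\mu(o)$ would lie in the closure of the generic fibre of $I'_e$. The model would then lift. So $D$ lies in the special fibre, and it is a $k$-variety of dimension $n+1$. By Lemma \ref{LemShrink}(2) its image $f(D)$ has dimension $n+1$ too. Hence $\overline{f(D)}$ is the cone over a component of $\cS_k$.

This component is not the closure of the stratum over $k$. Indeed, on the generic curve of that stratum all the affine points of multiplicity $\ge e$ belong to $\mT$. A curve in $f(D)$ has the points of $\mT$, and in addition the point $a$ of multiplicity $\ge e$. So $\cS_k$ is reducible, and Lemma \ref{LemConservation} applies.
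\end{proof}

\subsection{The case of nodes}
For comparison we record that nothing of this kind happens for nodes. We use the main results of \cite{CHT}. Over any algebraically closed field, the integral plane curves of degree $d$ and geometric genus $\gamma$ form an irreducible family of dimension $3d+\gamma-1$, whose generic member is nodal.

\begin{Proposition}\label{PropNodes}
$N_d(\de A_1;k)=N_d(\de A_1;\mC)$ for $d\gg0$.
\end{Proposition}
\begin{proof}
Let $R=W(k)$. Take a component of $\cI_k$ whose image has dimension $n$, i.e.\ codimension $\de$. For $d>\de+1$ its generic curve is integral. The geometric genus of this curve is at most $\binom{d-1}2-\de$, by semicontinuity. By \cite{CHT} it is a generic $\de$-nodal curve.

A node is the limit of at most one singular point, so the marked points are the $\de$ distinct nodes. Hence the component comes from $I_d(\de A_1)_k$. It has multiplicity one, as $I_d(\de A_1)$ is smooth over $R$.
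\end{proof}

\section{Examples: proofs of the theorems}\label{SecExamples}
To regard an arrangement as a model, we pass to the affine chart of a generic line and mark all the intersection points. The leading form fixes the direction of each line. So a line through the intersection of two known lines is itself known. By Lemma \ref{LemArrangement}, if the model lifts then the arrangement lifts.

\subsection{Nodes and triple points}
\begin{proof}[Proof of Theorem \ref{ThmPrimes}(2)]
The arrangement $\cB_p$ has $O((\log p)^2)$ singular points, all of them double or triple. It does not lift, by Lemma \ref{LemCubicLift}. We check that it is rigid.

Consider a nearby arrangement with the same directions. Look first at the three clusters with $x=0$. The lines $a_0,a_1,b_1$ depend on three parameters. They determine $c_1,c_2,b_0$, and then successively $a_l,b_l,c_{l+1}$ for $l\ge2$.

The assumptions of Lemma \ref{LemGrid} are open conditions. So all the dual points lie on the unique cubic through these three clusters, and this cubic is irreducible. Each dual point lies also on a fixed line, given by the direction. This leaves finitely many possibilities, and the model is rigid.

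Now apply Theorem \ref{ThmDrop} with $R=W(k)$, taking for $\mT$ the rest of the collection.
\end{proof}

\subsection{Quadruple points with moduli}
\begin{proof}[Proof of Theorem \ref{ThmModuli}]
Let $k=\overline{k(\zeta)}$, and let $\la_1,\dots,\la_m\in k$ be the coordinates of $\zeta$. The closure of $\zeta$ is defined in $\Lambda^m$ by finitely many equations $\Phi=\Psi$, where $\Phi,\Psi$ are polynomials with non-negative integer coefficients. Evaluate them at $\la$ by successive additions and multiplications. Let $T\subset k$ consist of $0$, $1$, the $\la_i$ and all the intermediate results.

For each $i$ choose a generic point $O_i\in\mP^2$. Add to $\cA(T)$ the four lines joining $O_i$ to the points where $\ell^2_0$ meets $\ell^1_0,\ell^1_1,\ell^\infty,\ell^1_{\la_i}$. The new arrangement has type $X_9(\la_i)$ at $O_i$. Let $\mO$ be the collection of its other singular points, with no condition on the moduli.

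This model is rigid. Start from $\ell^\infty,\ell^1_0,\ell^2_0$, and add the remaining lines in the order $\ell^1_t$, $\ell^2_t$, $\ell^+_t$, $\ell^\times_t$, then the lines through the $O_i$. Each new line passes through the intersection of two earlier ones.

Let $\xi\ne\zeta$ specialize to $\zeta$. Choose a complete discrete valuation ring $R$ and a point $\la^R\in\Lambda^m(R)$ that sends the generic point to $\xi$ and the closed point to $\zeta$. We may assume that the residue field is an algebraically closed extension of $k$. This extension does not affect rigidity.

Suppose that the model lifts, with the types $X_9(\la^R_i)$ at the points $O_i$. By Lemma \ref{LemStaudt} the four lifted lines through $O_i$ have cross-ratio $\tilde\la_i$, and $\Phi(\tilde\la)=\Psi(\tilde\la)$. We have $j(\tilde\la_i)=j(\la^R_i)$, and both elements reduce to $\la_i$. As $j$ is \'etale on $\Lambda$, we get $\tilde\la_i=\la^R_i$. Then $\xi$ lies in the closure of $\zeta$, which is impossible.

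So Theorem \ref{ThmDrop} applies. Its bound on $d$ does not depend on $\xi$.
\end{proof}

\subsection{Nodes and cusps}
We keep the notation of \S\ref{SecBranch}. We say that $S$ \emph{lifts to characteristic zero} if it has a formal flat deformation over a finite extension of $W(k)$.

\begin{Proposition}\label{PropBranch}
Suppose that
\begin{equation}\label{EqVanishing}
H^1(S,L^{-1})=0,\qquad H^1(S,T_S\otimes L^{-1})=0.
\end{equation}
Then the branch curve is a rigid model of $(\de A_1,\kappa A_2)$. If $R=W(k)$ and this model lifts, then $S$ lifts to characteristic zero.
\end{Proposition}
\begin{proof}
Let $(g',z')$ be a tangent vector to $I_e(\mS)_k$ at $(g,z)$, with $g'_e=0$. The polynomial $g'$ determines $z'$. Indeed, if $g'=0$, then the conditions of types $A_1,A_2$ for the equations $uv$ and $4u^3+27v^2$ force $z'=0$.

By Lemma \ref{LemWahl}, applied to the dual numbers, $g'|_B$ lies in the image of $\var$. It vanishes on the line at infinity, and $\var$ is bijective there. So it comes from a section of $\pi_*N_\pi(-1)$. As $\deg g'<e$, this section determines $g'$. Hence the space of such tangent vectors has dimension at most $h^0(N_\pi\otimes L^{-1})$. The exact sequences
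\begin{gather*}
0\to T_S\otimes L^{-1}\to\pi^*T_{\mP^2}\otimes L^{-1}\to N_\pi\otimes L^{-1}\to0,\\
0\to L^{-1}\to\cO_S^3\to\pi^*T_{\mP^2}\otimes L^{-1}\to0
\end{gather*}
and \eqref{EqVanishing} give $h^0(N_\pi\otimes L^{-1})\le3$.

The same space has dimension at least $\binom{e+1}2-\de-2\kappa$. Since $e=(K_S+3L)L\ge2L^2-2\ge48$, there are at least two singular points. So we have a rigid model.

For the last statement apply Lemma \ref{LemWahl} to the Artin quotients of a finite extension of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSurfaces}]
For a high power $L$ the conditions \eqref{EqVanishing} follow from Serre duality and Serre vanishing. Apply Proposition \ref{PropBranch} and Theorem \ref{ThmDrop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPrimes}(1)]
Apply Proposition \ref{PropSurface} of the Appendix to $\cA(T_p)$. We get a non-liftable surface satisfying \eqref{EqVanishing}, with $e=O((\log p)^4)$. Its branch curve has at most $\binom e2=O((\log p)^8)$ singular points. Apply Proposition \ref{PropBranch} and Theorem \ref{ThmDrop}.
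\end{proof}

\begin{proof}[Proof of Corollary \ref{CorReduction}]
Such a scheme is flat and proper, so its image is $\cS$. Its special fibre is irreducible, so $\cS_k$ is irreducible. This contradicts Theorem \ref{ThmDrop}.
\end{proof}

\subsection{Collisions of complex nodes and cusps}
\begin{proof}[Proof of Theorem \ref{ThmCollisions}]
Take $R=\mC$ and $\mT$ empty. Let $\cM'$ be a component of $I'_e$ through $(g,z)$ that corresponds to $\cM$. By Lemma \ref{LemShrink}(1) the morphism $\mu$ has a section over the open set of models in $\cM'$. Let $D$ be a component of $\partial W$ containing this section. Then $\mu(D)$ is a dense subset of $\cM'$.

By Krull's theorem $D$ is a divisor in $W$. By Proposition \ref{PropBranch} and Lemma \ref{LemShrink}(2) the map $f$ is generically finite on $D$. So $\overline{f(D)}$ is the cone over a divisor in $\lSi_{\de A_1,\kappa A_2}$. Its generic member has tangent cone $h_e$ at $a$. This is the leading form of a generic member of $\cM'$.

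It remains to compare dimensions. Write $L=bA$. By Lemma \ref{LemWahl}
\[
\dim\cM\le h^0(N_\pi)\le3h^0(L)+h^1(\cO_S)+h^1(T_S)=\tfrac32L^2+O(b).
\]
The $e$-tuples of directions depend on $e=3L^2+O(b)$ parameters. So for $b\gg0$ the directions are not generic.
\end{proof}

\appendix
\section{A non-liftable surface of small degree}
Vakil \cite{Va} passes from an arrangement to a surface by taking an abelian cover of a blow-up of the plane. We follow this idea, but use a triple cover, for which the estimates are explicit.

\begin{Proposition}\label{PropSurface}
Let $\cA$ be an arrangement of $s\ge2$ lines over $k$, of characteristic $p\ge5$. There are a smooth connected projective surface $S$ and a fifth power $L$ of a very ample line bundle, such that:
\begin{enumerate}
\item if $S$ lifts to characteristic zero, then so does $\cA$;
\item the conditions \eqref{EqVanishing} hold;
\item $e=(K_S+3L)L=O(s^4)$, with an absolute implied constant.
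\end{enumerate}
\end{Proposition}

\subsection{The blow-up}
Let $\sigma:Y\to\mP^2$ be the blow-up of all the intersection points of $\cA$. Let $H$ be the class of a line, and let $E_1,\dots,E_r$ be the exceptional curves. The strict transform $C=sH-\sum n_iE_i$ is a disjoint union of smooth rational curves $C_j$. Let $c$ be its equation. Note that $r\le\sum n_i\le s^2$.

Call a class $D=aH-\sum b_iE_i$ \emph{large} if all $b_i\ge2$ and $a\ge\sum b_i+5$. A sum of large classes is large. A large class is very ample and satisfies
\begin{equation}\label{EqLarge}
H^1(D)=H^0(-D)=H^1(-D)=H^1(T_Y(-D))=0.
\end{equation}
To see this, recall that the ideal $J$ of distinct points with multiplicities $b_i$ has $H^1(J(t))=0$ for $t\ge\sum b_i-1$. So $J(t)$ is globally generated for $t\ge\sum b_i$. This gives very ampleness and, with Serre duality, the first three vanishings.

The last group is dual to $H^1(\Omega_Y(K_Y+D))$. Use the sequence
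\[
0\to\sigma^*\Omega_{\mP^2}\to\Omega_Y\to\textstyle\bigoplus\Omega_{E_i}\to0.
\]
After the twist the summands on the right have degrees $b_i-3\ge-1$. For the term on the left use the resolution $0\to\cO(-3)\to\cO(-2)^3\to\Omega_{\mP^2}\to0$.

Put $M=(2r+s^2+5)H-2\sum E_i$ and $L_j=C+jM$. The classes $M,L_1,L_2,L_3$ are large.

\subsection{The cover}
Let $P\to Y$ be the $\mP^1$-bundle that compactifies the total space of $M$. Let $Z$ be its section at infinity. Let $y$ be the tautological section of $M$, which has a simple pole along $Z$. Define $S\subset P$ by
\[
cy^3+a_1y^2+a_2y+a_3=0,\qquad a_j\in H^0(L_j)\text{ generic}.
\]
Away from $Z$ the $1$-jet of $a_2y+a_3$ at any point is arbitrary, so $S$ is smooth there. Along $Z\cap S\cong C$ it is smooth because $C$ is smooth. The four coefficients have no common zero, so $\rho:S\to Y$ is finite of degree $3$. As for any binary cubic form, cf.\ \cite{Mi},
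\[
\rho_*\cO_S=\cO_Y\oplus\cO_Y(-L_1)\oplus\cO_Y(-L_2).
\]
The summands are generated by $1$, $\omega=cy$ and $\theta=cy^2+a_1y$, and
\begin{equation}\label{EqOmega}
\omega^2=c\,\theta-a_1\omega.
\end{equation}
In particular $S$ is connected. The sheaf $\rho_*\cO_S(L_2)$ is globally generated and $M$ is very ample. So $\rho^*L_3$ is very ample. Put $L=5\rho^*L_3$.

\subsection{Proof of (1)}
Let $S_\nu$ be compatible flat deformations of $S$ over the rings $R_\nu=R/\fm^{\nu+1}$.

First we lift $\rho$, by the argument of Horikawa \cite{Ho}. The maps $H^i(T_Y)\to H^i(\rho^*T_Y)$ are split injective. For $i=1$ the map is bijective, by \eqref{EqLarge}. Suppose $\rho_\nu:S_\nu\to Y_\nu$ is constructed. The obstructions to lifting $Y_\nu$ and $S_\nu$ have the same image in $H^2(\rho^*T_Y)$, so $Y_\nu$ lifts. The obstruction to lifting $\rho_\nu$ lies in $H^1(\rho^*T_Y)$, and it is removed by changing $Y_{\nu+1}$. We obtain compatible finite flat morphisms $\rho_\nu$.

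Since $H^1(\cO_Y)=H^2(\cO_Y)=0$, every line bundle on $Y$ lifts uniquely to $Y_\nu$. The sections of a line bundle with $H^1=0$ lift compatibly. We have
\[
H^1(\rho^*L_1)=H^1(L_1)\oplus H^1(\cO_Y)\oplus H^1(-M)=0,
\]
so $\omega$ lifts. The quotient of $\rho_{\nu*}\cO_{S_\nu}$ by the subbundle generated by $1$ and $\omega$ is a lifting of $\cO_Y(-L_2)$. By \eqref{EqOmega} the image of $\omega^2$ in this quotient is a lifting of the section $c$. So the disjoint curves $C_j$ lift to relative divisors.

As $H^1(\cO_Y(E_i))=H^1(\cO_Y(H))=0$, the curves $E_i$ and the morphism $\sigma$ lift too. The bundle $H$ is trivial on each lifted $E_i$, so this curve is mapped to an $R_\nu$-point of $\mP^2$. The sum of $C_j$ and of the curves $E_i$ meeting it is the divisor of a section of $H$. This section is a line through the corresponding points. Passing to the limit over $\nu$ we get a lifting of $\cA$.

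\subsection{Proof of (2) and (3)}
By \eqref{EqLarge} we have $H^1(L^{-1})=H^1(\rho^*T_Y\otimes L^{-1})=0$. Consider the sequences
\[
0\to T_S\to T_P|_S\to\cO_S(S)\to0,\qquad 0\to T_{P/Y}|_S\to T_P|_S\to\rho^*T_Y\to0.
\]
It remains to show that $H^1(T_{P/Y}|_S\otimes L^{-1})$ and $H^0(\cO_S(S)\otimes L^{-1})$ vanish.

We have $T_{P/Y}=2Z+M$ and $S=3Z+L_3$. The direct image of $\cO_P(jZ)$ is $\bigoplus_{i=0}^j\cO_Y(-iM)$. Hence
\[
\rho_*(T_{P/Y}|_S\otimes L^{-1})=\bigoplus_{i=-1}^1\cO_Y(iM-5L_3),
\]
and there is an exact sequence
\[
0\to\cO_Y(-5L_3)\to\bigoplus_{i=0}^3\cO_Y(-4L_3-iM)\to\rho_*(\cO_S(S)\otimes L^{-1})\to0.
\]
All the line bundles on $Y$ written here are inverses of large classes. So both vanishings follow from \eqref{EqLarge}.

Finally, $K_S=\rho^*(K_Y+L_2)+Z|_S$ by adjunction. Therefore
\[
e=15(K_Y+L_2)L_3+5\,CL_3+225\,L_3^2.
\]
For each of the classes $K_Y,C,L_2,L_3$ the sum of the absolute values of the coefficients is $O(s^2)$. So $e=O(s^4)$. \qed

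\begin{thebibliography}{Ker10}
\bibitem[BM]{BM} S.~Basu, R.~Mukherjee, \emph{Enumeration of curves with two singular points}, arXiv:1409.6702.
\bibitem[CH]{CH} L.~Caporaso, J.~Harris, \emph{Counting plane curves of any genus}, Invent. Math. 131 (1998).
\bibitem[CHT]{CHT} K.~Christ, X.~He, I.~Tyomkin, \emph{On the Severi problem in arbitrary characteristic}, Publ. Math. IH\'ES 137 (2023); arXiv:2005.04134.
\bibitem[GT]{GT} B.~Green, T.~Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. 50 (2013).
\bibitem[Ho]{Ho} E.~Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. 222 (1976).
\bibitem[Kaz]{Kaz} M.~Kazarian, \emph{Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys 58 (2003).
\bibitem[Ker06]{Ker06} D.~Kerner, \emph{Enumeration of singular algebraic curves}, Israel J. Math. 155 (2006).
\bibitem[Ker10]{Ker10} D.~Kerner, \emph{On the enumeration of complex plane curves with two singular points}, Int. Math. Res. Not. (2010).
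\bibitem[Kl]{Kl} S.~Kleiman, \emph{Curve counting \`a la G\"ottsche}, arXiv:1302.1439.
\bibitem[KP]{KP} S.~Kleiman, R.~Piene, \emph{Enumerating singular curves on surfaces}, Contemp. Math. 241 (1999).
\bibitem[KST]{KST} M.~Kool, V.~Shende, R.~Thomas, \emph{A short proof of the G\"ottsche conjecture}, Geom. Topol. 15 (2011).
\bibitem[LT]{LT} J.~Li, Y.-J.~Tzeng, \emph{Universal polynomials for singular curves on surfaces}, Compos. Math. 150 (2014).
\bibitem[Mi]{Mi} R.~Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985).
\bibitem[Mn]{Mn} N.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346 (1988).
\bibitem[Ph]{Ph} F.~Pham, \emph{Remarque sur l'\'equisingularit\'e universelle}, preprint, Nice (1970).
\bibitem[Pi]{Pi} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).
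\bibitem[Re]{Re} J.~V.~Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. 21 (2017).
\bibitem[Tz]{Tz} Y.-J.~Tzeng, \emph{A proof of the G\"ottsche--Yau--Zaslow formula}, J. Differential Geom. 90 (2012).
\bibitem[Vai]{Vai} I.~Vainsencher, \emph{Conics in characteristic 2}, Compositio Math. 36 (1978).
\bibitem[Va]{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006).
\bibitem[Wa]{Wa} J.~Wahl, \emph{Deformations of plane curves with nodes and cusps}, Amer. J. Math. 96 (1974).
\end{thebibliography}
\end{document}
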